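\documentclass[11pt]{amsart}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Order zero approximations by cutting down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown, Carri\'on and White proved that a nuclear $C^*$-algebra has completely positive approximations whose incoming maps are convex combinations of order zero maps and whose outgoing maps are asymptotically order zero. We give a short proof. The condition on the outgoing maps turns out to be attainable in any system of completely positive contractive approximations, without changing the finite-dimensional algebras or the incoming maps. The argument involves no quasidiagonality, no traces and no type decomposition.
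\end{abstract}

\maketitle

\section{Introduction}

Nuclear $C^*$-algebras are most often studied through their finite-dimensional approximations. By work of Choi--Effros \cite{CE78} and Kirchberg \cite{Kir77}, nuclearity of $A$ amounts to the existence of a net of completely positive contractive (c.p.c.) maps
\begin{equation}\label{eq:system}
  A\xrightarrow{\psi_i}F_i\xrightarrow{\phi_i}A,
\end{equation}
with each $F_i$ a finite-dimensional $C^*$-algebra, such that
\begin{equation}\label{eq:approx}
  \lim_i\|\phi_i(\psi_i(a))-a\|=0,\quad a\in A.
\end{equation}
We call such a net a \emph{system of c.p.c.\ approximations}. A completely positive map has \emph{order zero} if it sends orthogonal positive elements to orthogonal elements. Hirshberg, Kirchberg and White \cite{HKW} deduced from Connes' theorem that the incoming maps $\phi_i$ may be chosen to be convex combinations of c.p.c.\ order zero maps. Brown, Carri\'on and White \cite[Theorem~3.1]{BCW} then showed that the outgoing maps $\psi_i$ may simultaneously be made asymptotically order zero:
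\begin{equation}\label{eq:oz}
  \lim_i\|\psi_i(a)\psi_i(b)\|=0,\quad a,b\in A_+,\ ab=0.
\end{equation}
This note gives a short proof of their theorem.

The two earlier proofs known to us build \eqref{eq:oz} into a von Neumann algebraic construction, and treat its finite and properly infinite parts separately. The original one passes to the cone over $A$ and relies on the quasidiagonality of the cone and of all its traces. Carri\'on and Schafhauser \cite{CS} found a shorter proof, which also applies to nuclear order zero maps and avoids quasidiagonal traces. In the properly infinite case they use quasidiagonality of cones, Voiculescu's Weyl--von Neumann theorem and a dilation argument of Haagerup. In the finite case they use hyperfiniteness and a $\sigma$-ideal in an ultraproduct.

We show instead that \eqref{eq:oz} can be arranged afterwards. In an \emph{arbitrary} system of c.p.c.\ approximations it is enough to replace $\psi_i$ by $h_i\psi_i(\cdot)h_i$ for suitable positive contractions $h_i\in F_i$ (Theorem~\ref{thm:cut}). The proof uses only the Schwarz inequality and a quasicentral approximate unit, and requires neither a unit nor separability. As the maps $\phi_i$ are left alone, they keep whatever structure they had, and the main theorem follows on starting from the approximations of \cite{HKW}. We include a proof that those approximations exist, so that the whole argument rests on textbook results.

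Both ingredients of Theorem~\ref{thm:cut} are familiar. The approximate multiplicativity of $\phi_i$ on the image of $\psi_i$ is a standard tool (cf.\ \cite{KW}). Cutting down by a quasicentral approximate unit to produce order zero maps goes back at least to \cite[Proposition~3.2]{SWW} and \cite[Proposition~3.6]{Gabe}, and is related to the $\sigma$-ideals of \cite{KR}. The closest precedent is the finite case of \cite{CS}, where the ideal being cut away consists of sequences that vanish in a trace norm. Our observation is that one can use the kernel of the incoming maps themselves. It was also known that \eqref{eq:approx} and \eqref{eq:oz} alone can be achieved using quasidiagonality of cones (see \cite{CS}), but that method changes $F_i$ and $\phi_i$ and need not preserve the order zero decomposition.

\section{Cutting down the outgoing maps}

We need two standard facts. First, a c.p.c.\ map $\Phi\colon P\to Q$ between $C^*$-algebras satisfies the Schwarz inequality $\Phi(x)^2\leq\Phi(x^2)$ for self-adjoint $x$, and $\Phi$ is a $^*$-homomorphism on the $C^*$-algebra generated by those self-adjoint $x$ for which equality holds \cite[Proposition~1.5.7]{BO}. Second, a closed ideal $J$ of a $C^*$-algebra $D$ has a \emph{quasicentral} approximate unit: a net of positive contractions $e_\lambda\in J$ with $\|y-e_\lambda y\|\to0$ for $y\in J$ and $\|[e_\lambda,x]\|\to0$ for $x\in D$ (see \cite[Theorem~1.2.1]{BO}).

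\begin{theorem}\label{thm:cut}
Let $(F_i,\psi_i,\phi_i)_{i\in I}$ be a system of c.p.c.\ approximations of a $C^*$-algebra $A$, let $\mathcal F\subset A$ be finite and let $\epsilon>0$. Then there are positive contractions $h_i\in F_i$ such that the c.p.c.\ maps $\psi_i'=h_i\psi_i(\cdot)h_i$ satisfy
\begin{enumerate}
\item\label{cut:1} $\lim_i\|\phi_i(\psi_i'(a))-a\|=0$ for all $a\in A$; and
\item\label{cut:2} $\|\psi_i'(a)\psi_i'(b)\|<\epsilon$ for all $i\in I$ and all $a,b\in\mathcal F$ with $ab=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P=\prod_iF_i$, and let $Q$ be the quotient of $\ell^\infty(I,A)$ by the ideal of nets tending to zero in norm. Regard $A$ as the subalgebra of constant nets in $Q$. The maps $\psi_i$ and $\phi_i$ induce c.p.c.\ maps
\begin{equation}
  A\xrightarrow{\Psi}P\xrightarrow{\Phi}Q,
\end{equation}
and \eqref{eq:approx} says that $\Phi(\Psi(a))=a$ for all $a\in A$. For self-adjoint $a$, the Schwarz inequalities for $\Phi$ and for $\Psi$ give
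\begin{equation}
  a^2=\Phi(\Psi(a))^2\leq\Phi(\Psi(a)^2)\leq\Phi(\Psi(a^2))=a^2.
\end{equation}
Equality holds throughout, so $\Phi$ restricts to a $^*$-homomorphism on $D=C^*(\Psi(A))$. Let $J\subseteq D$ be the kernel of this restriction, let $(e_\lambda)$ be an approximate unit of $J$ that is quasicentral in $D$, and put $h_\lambda=1_P-e_\lambda$.

If $ab=0$, then $\Phi(\Psi(a)\Psi(b))=ab=0$, so $\Psi(a)\Psi(b)\in J$. Hence
\begin{equation}
  \|\Psi(a)h_\lambda^2\Psi(b)\|
  \leq\|[\Psi(a),h_\lambda^2]\|\,\|b\|+\|h_\lambda^2\Psi(a)\Psi(b)\|
  \longrightarrow0.
\end{equation}
Fix $\lambda$ such that the left side is less than $\epsilon$ for all $a,b\in\mathcal F$ with $ab=0$, and let $h_i\in F_i$ be the coordinates of $h_\lambda$. Then (\ref{cut:2}) holds. Finally, for every $a\in A$ we have $h_\lambda\Psi(a)h_\lambda-\Psi(a)\in J$. Thus $\Phi(h_\lambda\Psi(a)h_\lambda)=a$, which is (\ref{cut:1}).
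\end{proof}

\section{The main theorem}

\begin{theorem}[{\cite[Theorem~3.1]{BCW}}]\label{thm:main}
Every nuclear $C^*$-algebra $A$ admits a net of c.p.c.\ maps $A\xrightarrow{\psi_i}F_i\xrightarrow{\phi_i}A$, with the $C^*$-algebras $F_i$ finite-dimensional, such that
\begin{enumerate}
\item\label{main:1} $\|\phi_i(\psi_i(a))-a\|\to0$ for all $a\in A$;
\item\label{main:2} each $\phi_i$ is a finite convex combination of c.p.c.\ order zero maps; and
\item\label{main:3} $\|\psi_i(a)\psi_i(b)\|\to0$ whenever $a,b\in A$ satisfy $ab=0$.
\end{enumerate}
\end{theorem}

We will apply Theorem~\ref{thm:cut} to the approximations provided by the following earlier result.

\begin{proposition}[{Hirshberg--Kirchberg--White \cite[Theorem~1.4]{HKW}}]\label{prop:HKW}
Every nuclear $C^*$-algebra has a system of c.p.c.\ approximations in which each incoming map is a finite convex combination of c.p.c.\ order zero maps.
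\end{proposition}

For completeness we give a proof. It is that of \cite{HKW}, except that we replace their use of local reflexivity by a second application of the lifting device in \cite[Lemma~1.1]{HKW}. It uses three classical theorems.
\begin{itemize}
\item[(a)] (Connes \cite{Connes}; see \cite[Section~9.3]{BO} and \cite[Chapter~XVI]{Tak}.) If a nuclear $C^*$-algebra $A$ acts nondegenerately on a separable Hilbert space, then $A''$ is injective, and hence contains an increasing sequence of finite-dimensional $C^*$-subalgebras with strongly dense union.
\item[(b)] (Choi--Effros \cite{CE76}.) A c.p.c.\ map from a separable nuclear $C^*$-algebra into a quotient of a $C^*$-algebra $E$ lifts to a c.p.c.\ map into $E$.
\item[(c)] (Loring \cite{Loring}; see \cite[Remark~2.4]{KW}.) A c.p.c.\ order zero map from a finite-dimensional $C^*$-algebra into a quotient of $E$ lifts to a c.p.c.\ order zero map into $E$.
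\end{itemize}
The quotients to which we apply (b) and (c) come from Kaplansky's density theorem.

\begin{lemma}\label{lem:limit}
Let $M$ be a von Neumann algebra on a separable Hilbert space, and let $B_1\subseteq B_2\subseteq\cdots$ be $C^*$-subalgebras of $M$ with strongly dense union. Then the strong$^*$-convergent sequences in $\prod_nB_n$ form a $C^*$-algebra $E$, and taking limits is a surjective $^*$-homomorphism $E\to M$.
\end{lemma}

\begin{proof}
The $^*$-algebra operations are strong$^*$-continuous on bounded sets, and a uniform limit of strong$^*$-convergent sequences is strong$^*$-convergent. So $E$ is a $C^*$-algebra and the limit map is a $^*$-homomorphism. Fix a metric for the strong$^*$ topology on the unit ball of $M$. By Kaplansky's theorem, the distance from a contraction $x\in M$ to the unit ball of $B_n$ decreases to zero. Hence $x$ is the limit of a sequence of contractions $x_n\in B_n$.
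\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:HKW}]
It suffices to approximate finitely many given elements $a_1,\dots,a_m$ of a nuclear $C^*$-algebra $A$ to within a given tolerance. These lie in a separable nuclear subalgebra \cite[Exercise~2.3.9]{BO}, and outgoing maps defined on that subalgebra extend to c.p.c.\ maps on $A$ by Arveson's extension theorem. So we may take $A$ to be separable.

Let $K$ be the set of compositions $A\xrightarrow{\psi}F\xrightarrow{\phi}A$ of c.p.c.\ maps with $F$ finite-dimensional and $\phi$ of order zero. A convex combination $\sum_kt_k\,\phi_k\circ\psi_k$ of these has a factorization of the required kind: the outgoing map is $\bigoplus_k\psi_k$, and the incoming map is $(x_k)_k\mapsto\sum_kt_k\phi_k(x_k)$. We must therefore show that $(a_j)_{j=1}^m$ lies in the norm-closed convex hull of $\{(T(a_j))_{j=1}^m:T\in K\}$ in $A^m$. By the Hahn--Banach theorem, it is enough to show that
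\begin{equation}\label{eq:HB}
  \inf_{T\in K}\Big|\sum_{j=1}^mf_j\big(T(a_j)-a_j\big)\Big|=0
\end{equation}
for any given $f_1,\dots,f_m\in A^*$.

Write each $f_j$ as a linear combination of states, and represent $A$ on the direct sum of the GNS spaces of these states and of one faithful state. This Hilbert space is separable, and each $f_j$ extends to a strongly continuous functional on $M=A''$. Let $F_1\subseteq F_2\subseteq\cdots\subseteq M$ be as in (a).

Take $B_n=F_n$ in Lemma~\ref{lem:limit} and lift the inclusion $A\to M$ using (b). The coordinates of the lift are c.p.c.\ maps $\psi_n\colon A\to F_n$ with $\psi_n(a)\to a$ strongly for all $a\in A$. Next, for each $n$, take the constant sequence $B_k=A$ in Lemma~\ref{lem:limit} and lift the inclusion $F_n\to M$ using (c). This gives c.p.c.\ order zero maps $\phi_{n,k}\colon F_n\to A$ with $\phi_{n,k}(x)\to x$ strongly as $k\to\infty$, for all $x\in F_n$. Then $\phi_{n,k}\circ\psi_n\in K$ and
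\begin{equation}
  \lim_{n\to\infty}\lim_{k\to\infty}f_j\big(\phi_{n,k}(\psi_n(a_j))-a_j\big)=0,
  \quad j=1,\dots,m,
\end{equation}
which proves \eqref{eq:HB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a finite set $\mathcal F\subset A$ and $\epsilon>0$, apply Theorem~\ref{thm:cut} to a system $(F_i,\psi_i,\phi_i)$ from Proposition~\ref{prop:HKW}. Choose $i$ so that $\|\phi_i(\psi_i'(a))-a\|<\epsilon$ for all $a\in\mathcal F$. We also have $\|\psi_i'(a)\psi_i'(b)\|<\epsilon$ for all $a,b\in\mathcal F$ with $ab=0$, and $\phi_i$ is still a finite convex combination of c.p.c.\ order zero maps. The triples $(F_i,\psi_i',\phi_i)$ so obtained, indexed by the pairs $(\mathcal F,\epsilon)$, form the required net.
\end{proof}

\begin{remark}
Von Neumann algebras enter only through Proposition~\ref{prop:HKW}, that is, only to obtain condition~(\ref{main:2}). Conditions (\ref{main:1}) and (\ref{main:3}) follow from the completely positive approximation property and Theorem~\ref{thm:cut} alone. The proof in \cite{BCW} goes through a separate result, \cite[Theorem~2.2]{BCW}, characterizing when the outgoing maps can be made asymptotically multiplicative. That result is neither used nor reproved here.
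\end{remark}

\end{document}
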